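# Smoothing nodal Fano and Calabi–Yau varieties beyond dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodal Fano threefolds are always smoothable. We show that this fails in dimension 5 and in every dimension at least 7. In dimension 4 we prove a positive result: every Fano fourfold with isolated log canonical complete intersection singularities and base-point-free anticanonical system is smoothable. The critical case uses the period of a holomorphic 3-form over a vanishing cycle, along an arc tangent to the discriminant. We also construct non-smoothable nodal Calabi–Yau varieties in every dimension $n\ge5$. For odd $n$ they satisfy the Rollenske–Thomas relation, so that relation is not sufficient for smoothability.

## 1. Introduction

We work over $\mathbb C$. A *Fano variety* is a normal projective Gorenstein variety with $-K_X$ ample. A *Calabi–Yau $n$-fold* is a normal projective variety with $\omega_X\cong\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<n$. A *node* is an ordinary double point, and $X$ is *nodal* if all its singular points are nodes. We call $X$ *smoothable* if it is the central fibre of a flat proper family over a disc whose other fibres are smooth.

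### Previous results

Friedman [Fr] and Namikawa [Na2] proved that nodal Fano threefolds, and more generally Gorenstein terminal ones, are smoothable. Friedman and Laza [FL] obtained smoothing results in higher dimensions. The strongest such result is due to Tenie.

> **Theorem** ([Te, Theorems 1.5 and 1.7]). Let $X$ be a Fano variety of dimension at least 3 with isolated log canonical local complete intersection (lci) singularities. Then its deformations are unobstructed, and $X$ deforms to a Fano variety with only 1-rational singularities. If all singular points are hypersurface singularities that are not 1-rational, then $X$ is smoothable.

In dimension 3, a 1-rational lci point is smooth. In dimension at least 4, nodes are 1-rational, so these results leave the simplest case open.

**Question 1.** Is every nodal Fano variety of dimension at least 4 smoothable?

For nodal Calabi–Yau varieties of odd dimension $n$ there is a necessary condition. Let $\widehat X\to X$ be the blow-up of the nodes. For each node $p$, let $a_p\in H_{n-1}(\widehat X)$ be the image of a generator of $H_{n-1}$ of the link. Up to sign, it is the difference of the two rulings of the exceptional quadric. Rollenske and Thomas [RT] showed that a first-order smoothing forces a relation

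$$\sum_p \epsilon_p\,a_p=0\ \text{ in } H_{n-1}(\widehat X,\mathbb C),\qquad\text{with all }\epsilon_p\neq0. \tag{RT}$$

They proved a converse for hypersurfaces in $\mathbb P^{n+1}$. For $n=3$, (RT) is Friedman's condition, which is sufficient by work of Friedman, Kawamata, Ran and Tian. Problems (3) and (4) in the introduction of [FL] ask the following.

**Question 2.** For odd $n\ge5$, how far is (RT) from being sufficient? What happens for nodes when $n$ is even, a case described there as "completely mysterious"?

Tenie [Te] gives a non-smoothable Calabi–Yau variety with an isolated lci point, but that point is not a node.

### New results

**Theorem A.** *Let $X$ be a Fano fourfold whose singular points are simple (ADE) hypersurface singularities, for example nodes. Suppose that for every singular point $p$:*

1. *$p$ is not a base point of $|-K_X|$;*
2. *$p$ is an isolated singular point of some $Z\in|-K_X|$.*

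*Then $X$ has a smoothing with smooth total space.*

**Corollary B.** *Every Fano fourfold with isolated log canonical lci singularities and base-point-free $|-K_X|$ is smoothable.*

Thus, for these fourfolds, the 1-rational singularities left by Tenie's theorem can also be removed. In general, however, Question 1 has a negative answer.

**Theorem C.** *For $n=5$ and every $n\ge7$, there is a Fano $n$-fold with exactly one singular point, a node, all of whose deformations are locally trivial. For $n=7$ and $n\ge9$, it can be chosen with $|-K_X|$ base point free.*

**Theorem D.** *For every $n\ge5$, there is a Calabi–Yau $n$-fold whose singular locus consists of one or two nodes, all of whose deformations are locally trivial. For odd $n$, it satisfies* (RT).

So (RT) is insufficient in every odd dimension $n\ge5$, even for a first-order smoothing. Nodes can also be globally non-smoothable in every even dimension $n\ge6$.

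Three cases are not decided here: nodal Fano fourfolds violating (1) or (2), nodal Fano sixfolds, and nodal Calabi–Yau fourfolds.

### Method

Theorem A uses the key idea of Wuebben [Wu]. The period of a holomorphic 3-form over the vanishing cycle of a threefold node is the local smoothing parameter times a unit (see also [RT]). The vanishing cycle is therefore nonzero in homology for a smoothing arc of *any* contact order, even when other singularities persist.

Wuebben uses this to obstruct smoothings of Calabi–Yau threefolds. We use it to construct smoothings of Fano fourfolds. An anticanonical pencil on $X$ is a family of threefolds with trivial dualizing sheaf. At a singular point of $X$ it has contact order at least two with the discriminant, so its first derivative does not smooth the node. The period still gives a topological constraint, and Hodge theory turns this into the vanishing of the obstruction on $X$.

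The duality formulation of that obstruction follows Namikawa–Steenbrink [NS]. Deducing coherent vanishing from the topology of an affine complement is the method of Esnault–Viehweg [EV].

Theorems C and D are proved by a direct argument. The examples place the node at a base point of a linear system, reversing hypothesis (1). They were suggested by Namikawa's non-smoothable nodal Calabi–Yau threefold [Na1] and by the singular anticanonical divisors of Höring–Voisin [HV].

Singular cohomology has complex coefficients throughout.

## 2. The period argument

**Proposition 2.1.** *Let $X$ be a Fano fourfold with isolated singularities. Suppose that $Z\in|-K_X|$ has a node at a point $p$ which is not a base point of $|-K_X|$. Then $H^2(Z)\to H^2(Z\smallsetminus p)$ is surjective.*

No assumption is made on $Z$ away from $p$.

*Proof.* Let $s$ define $Z$, and choose $s_0\in H^0(-K_X)$ with $s_0(p)\ne0$. Over a small disc $\Delta$, put
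$$\mathcal Z=\{s=ts_0\}\subset X\times\Delta .$$
This family is flat and proper. By adjunction, $\omega_{\mathcal Z/\Delta}$ has a nowhere vanishing section $\sigma$.

Near $(p,0)$ the family is induced from the versal deformation of a node, so it has the form
$$z_1^2+z_2^2+z_3^2+z_4^2=v(t),\qquad v(0)=0 .$$
Since $s_0(p)\neq0$, the germ $(\mathcal Z,(p,0))$ is isomorphic to $(X,p)$. In particular it is not singular along a curve, so $v\not\equiv0$. Hence $v(t)\ne0$ for small $t\ne0$. If $X$ is singular at $p$, then $v$ vanishes to order at least two.

Write locally
$$\sigma=g(z,t)\operatorname{Res}\frac{dz_1\wedge\dots\wedge dz_4}{\sum z_i^2-v(t)},\qquad g(0,0)\ne0 .$$
The vanishing sphere is $\delta_t=\sqrt{v(t)}\,S^3$. On the unit sphere the residue form is $\pm\frac12$ times the volume form. Rescaling $z$ therefore gives
$$\int_{\delta_t}\sigma_t=\pm\pi^2\,v(t)\bigl(g(0,0)+o(1)\bigr)\neq0 \tag{2.1}$$
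for small $t\ne0$.

Let $B$ be a small open ball in the coordinates $z$, and let $M_t=Z_t\cap\overline B$ be the Milnor fibre. The space $H^3(M_t,\partial M_t)$ is spanned by the Poincaré dual $\tau$ of $\delta_t$. Consider
$$H^3(M_t,\partial M_t)\longrightarrow H^3(Z_t)\xrightarrow{\ \sigma_t\ }H^3(Z_t,\omega_{Z_t})\xrightarrow{\ \mathrm{tr}\ }\mathbb C .$$
On classes with compact support in the smooth locus, the trace map of Serre duality is integration, up to a nonzero constant [RR]. So the composite sends $\tau$ to a nonzero multiple of (2.1). Hence
$$H^3(M_t,\partial M_t)\to H^3(Z_t)\ \text{ is injective.} \tag{2.2}$$
When $Z_t$ is smooth, this follows simply from (2.1) and Stokes' theorem.

Let $L=Z\cap\partial B$ be the link, and take $\gamma\in H^2(Z\smallsetminus p)$. By Mayer–Vietoris it suffices to show that $\gamma|_L=0$. Suppose otherwise.

The spaces $Z_t\smallsetminus B$ form a proper family. By proper base change, $\gamma$ extends to classes $\gamma_t\in H^2(Z_t\smallsetminus B)$ for small $t$. The boundaries $\partial M_t$ form a trivial fibre bundle, so $\gamma_t|_{\partial M_t}\ne0$. Since $H^2(M_t)=0$, the coboundary of $\gamma_t$ is a nonzero element of
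$$H^3(Z_t,Z_t\smallsetminus B)=H^3(M_t,\partial M_t).$$
By exactness it maps to zero in $H^3(Z_t)$, contradicting (2.2). ∎

## 3. Proof of Theorem A

### 3.1. The obstruction class

The deformation space of $X$ is smooth, with tangent space $\operatorname{Ext}^1(\Omega^1_X,\mathcal O_X)$ [Te, Theorem 1.7]. At each singular point $p$ the module $T^1_p$ is cyclic, so we have a functional
$$c_p:\operatorname{Ext}^1(\Omega^1_X,\mathcal O_X)\to T^1_p\to T^1_p/\mathfrak m_pT^1_p\cong\mathbb C .$$

It suffices to prove that every $c_p$ is nonzero. We can then choose a disc in the deformation space whose tangent vector lies in none of the finitely many kernels. Near each singular point, the total space has equation $f+t\cdot(\text{unit})=0$. The total space is therefore smooth, and so are the nearby fibres.

Fix $p$, and suppose for a contradiction that $c_p=0$. Choose $Z$ as in hypothesis (2), and identify $\omega_X$ with $\mathcal O_X(-Z)$.

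By Serre duality and local duality, the restriction $\operatorname{Ext}^1(\Omega^1_X,\mathcal O_X)\to T^1_p$ is dual to
$$H^3_p(\Omega^1_X(-Z))\to H^3(X,\Omega^1_X(-Z)).$$
The quotient $T^1_p/\mathfrak m_pT^1_p$ is dual to the socle of the local cohomology module. Let $\eta_p\ne0$ generate this socle. Our assumption says that $\eta_p$ maps to zero globally.

Put $R=\widehat{\mathcal O}_{X,p}$ and $U=\operatorname{Spec}R\smallsetminus p$. Then $H^3_p(\Omega^1_X(-Z))=H^2(U,\Omega^1_X(-Z))$, and the local cohomology sequence gives a class
$$\eta\in H^2\bigl(X\smallsetminus p,\ \Omega^1_X(-Z)\bigr)\qquad\text{with}\qquad\eta|_U=\eta_p. \tag{3.1}$$

We will bound the pole of $\eta$ on a resolution. This will place $\eta$ in a Hodge-theoretic group, which we then show to be zero.

### 3.2. Weights

Write $R=\mathbb C[[z_1,\dots,z_5]]/(f)$, where $f$ is weighted homogeneous of degree $d$ for positive integer weights $w_i$. Put
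$$e=\sum_i w_i-2d .$$
Let $\lambda$ be a power series giving a local equation of $Z$ in $X$, and let $w(\lambda)$ be its weighted order.

**Lemma 3.1.** *The coordinates and weights can be chosen so that one of the following holds:*

* **(a)** $w(\lambda)>e$;
* **(b)** $w(\lambda)=e$, *and $Z$ has a node at $p$.*

*Proof.* Use the normal forms $f=z_1^2+z_2^2+z_3^2+h(z_4,z_5)$, with $w_1=w_2=w_3=d/2$.

| type | $h$ | $d$ | $(w_4,w_5)$ | $e$ |
|---|---|---|---|---|
| $A_k$ | $z_4^2+z_5^{k+1}$ | $2k+2$ | $(k+1,2)$ | 2 |
| $D_k$, $k\ge4$ | $z_4^2z_5+z_5^{k-1}$ | $2k-2$ | $(k-2,2)$ | 1 |
| $E_6$ | $z_4^3+z_5^4$ | 12 | $(4,3)$ | 1 |
| $E_7$ | $z_4^3+z_4z_5^3$ | 18 | $(6,4)$ | 1 |
| $E_8$ | $z_4^3+z_5^5$ | 30 | $(10,6)$ | 1 |

In types $D$ and $E$ every weight exceeds $e$, so (a) holds.

In type $A_k$ with $k\ge2$, (a) holds unless $\lambda$ contains the monomial $z_5$. If it does, then $w(\lambda)=2$ and we can eliminate $z_5$ on $Z$. The equation of $Z$ becomes $z_1^2+\dots+z_4^2$ plus terms of order at least 3. This is (b).

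In type $A_1$, (a) holds if $\lambda$ has no linear part. If the linear part cuts the projective quadric $f=0$ transversally, (b) holds. Otherwise it defines a tangent hyperplane, and a linear change of coordinates gives
$$f=z_1z_2+z_3^2+z_4^2+z_5^2,\qquad \lambda=z_1+(\text{terms of order}\ge2).$$
Now take the weights $(4,2,3,3,3)$. Then $d=6$, $e=3$ and $w(\lambda)=4$, so (a) holds. ∎

Write $\eta_p=\lambda\xi$, where $\xi$ generates the socle of $H^3_p(\Omega^1_X)$. Over the graded ring $S=\mathbb C[z]/(f)$ we have
$$0\to S(-d)\to\bigoplus_i S(-w_i)\to\Omega^1_S\to0,\qquad \omega_S=S\Bigl(d-\sum_i w_i\Bigr).$$
So $\operatorname{Ext}^1_S(\Omega^1_S,\omega_S)$ is generated in degree $e$. By graded local duality,
$$\xi\ \text{ is homogeneous of degree }-e. \tag{3.2}$$

### 3.3. Extension to a resolution

Let $N$ be a common multiple of the $w_i$, and put $\mathfrak a=(z_1^{N/w_1},\dots,z_5^{N/w_5})$. This ideal is $\mathfrak m_p$-primary, so it defines an ideal sheaf on $X$. Let $\Sigma=Z\cup\operatorname{Sing}X$.

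Choose a projective log resolution $\pi:Y\to X$ of $\Sigma$ and $\mathfrak a$ that is an isomorphism outside $\operatorname{Sing}X\cup\operatorname{Sing}Z$. By hypothesis (2), it is an isomorphism over a punctured neighbourhood of $p$. Write
$$\pi^{-1}(\Sigma)_{\rm red}=D+E,\qquad E=\pi^{-1}(p)_{\rm red},$$
and define
$$\mathcal F=\begin{cases}\Omega^1_Y(\log(D+E))(-D-E)&\text{in case (a)},\\ \Omega^1_Y(\log(D+E))(-D)&\text{in case (b)}.\end{cases}$$

Over $Y\smallsetminus E$, pullback of forms gives a map $\pi^*(\Omega^1_X(-Z))\to\mathcal F$. Indeed, the equation of $Z$ vanishes on the components of $D$ lying over $Z$. The remaining components are contracted to points, so pulled-back 1-forms restrict to zero on them. Thus (3.1) gives a class $\pi^*\eta\in H^2(Y\smallsetminus E,\mathcal F)$.

**Lemma 3.2.** *The class $\pi^*\eta$ extends to $H^2(Y,\mathcal F)$.*

*Proof.* Let $Y_R=Y\times_X\operatorname{Spec}R$, so that $Y_R\smallsetminus E=U$. The obstruction to extending lies in $H^3_E(Y,\mathcal F)$, which equals $H^3_E(Y_R,\mathcal F)$ by flat base change. It therefore suffices to extend the class of $\lambda\xi$ from $U$ to $Y_R$.

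Let $Y_j\subset Y_R$ be the open set where $z_j^{N/w_j}$ generates $\mathfrak a\mathcal O_{Y_R}$. These sets cover $Y_R$, and $Y_j\smallsetminus E=\{z_j\neq0\}$.

By (3.2), $\xi$ is represented on the cover $\{z_j\ne0\}$ of $U$ by a homogeneous Čech cocycle $(\xi_I)_{|I|=3}$. Each $\xi_I$ is a linear combination of forms $m\,dz_l$, where $m$ is a Laurent monomial with denominators only among the $z_j$ with $j\in I$, and
$$w(m)+w_l=-e .$$

Let $G$ be a component of $E$ meeting $Y_I=\bigcap_{j\in I}Y_j$, and put
$$\rho=\min_l\frac{\operatorname{ord}_G(z_l)}{w_l}>0 .$$
By the definition of $Y_I$, this minimum is attained at every $j\in I$. Hence
$$\operatorname{ord}_G(m)\ge\rho\,w(m),\qquad \operatorname{ord}_G(\lambda)\ge\rho\,w(\lambda).$$
As a logarithmic form, $dz_l=z_l\,d\log z_l$ has order at least $\rho w_l$ along $G$. So $\lambda\xi_I$, as a section of $\Omega^1_Y(\log(D+E))$, has order at least
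$$\rho\,\bigl(w(\lambda)-e\bigr)$$
along $G$. This bound is positive in case (a) and zero in case (b).

Since $Y_R$ is regular and $\mathcal F$ is locally free, $\lambda\xi_I$ extends to a section of $\mathcal F$ on $Y_I$. These sections still form a cocycle, which gives the required extension. ∎

### 3.4. Vanishing

**Lemma 3.3.** $H^2(Y,\mathcal F)=0$.

*Proof.* We use the following form of Deligne's degeneration theorem [De, EV]. If $A+B$ is a reduced simple normal crossing divisor on a smooth projective variety $Y$, then
$$H^q\bigl(Y,\Omega^r_Y(\log(A+B))(-A)\bigr)\cong\operatorname{Gr}_F^rH^{r+q}(Y\smallsetminus B,\ A\smallsetminus B).$$
The map $\pi$ is proper and is an isomorphism off $\Sigma$, and $\Sigma\smallsetminus Z$ is finite. So $H^2(Y,\mathcal F)$ is a subquotient of
$$H^3(X,Z)\ \text{ in case (a)},\qquad H^3(X\smallsetminus p,\ Z\smallsetminus p)\ \text{ in case (b)}.$$

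The Milnor lattice of a four-dimensional simple singularity is definite, so its link is a rational homology sphere. Thus $X$ is a rational homology manifold. Since $X\smallsetminus Z$ is affine of dimension 4, Poincaré duality gives
$$H^i(X,Z)=H^i_c(X\smallsetminus Z)\cong H_{8-i}(X\smallsetminus Z)=0\qquad\text{for }i\le3. \tag{3.3}$$
This settles case (a).

In case (b), we have $H^i(X\smallsetminus p)=H^i(X)$ for $i\le6$. The sequence of the pair therefore reads
$$H^2(X)\xrightarrow{\alpha}H^2(Z\smallsetminus p)\to H^3(X\smallsetminus p,\ Z\smallsetminus p)\to H^3(X)\xrightarrow{\beta}H^3(Z\smallsetminus p).$$

By (3.3), $H^2(X)\to H^2(Z)$ is surjective. By hypothesis (1) and Proposition 2.1, so is $H^2(Z)\to H^2(Z\smallsetminus p)$. Hence $\alpha$ is surjective.

By (3.3), $H^3(X)$ injects into $H^3(Z)$. It is pure of weight 3, because $X$ is a projective rational homology manifold. The kernel of $H^3(Z)\to H^3(Z\smallsetminus p)$ is the image of $H^2(L)$, where $L$ is the link of the node of $Z$. As a mixed Hodge structure, $H^2(L)$ is a quotient of $H^2(\mathbb P^1\times\mathbb P^1)$, so this kernel has weight 2. It therefore meets $H^3(X)$ trivially, and $\beta$ is injective.

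Hence $H^3(X\smallsetminus p,\ Z\smallsetminus p)=0$. ∎

### 3.5. Conclusion

By Lemmas 3.2 and 3.3, $\pi^*\eta=0$. Restricting to $U$, we find that $\eta_p$ maps to zero in $H^2(U,\Omega^1_X(\log Z)(-Z))$.

On $U$ we have the residue sequence
$$0\to\Omega^1_X(-Z)\to\Omega^1_X(\log Z)(-Z)\to\mathcal O_Z(-Z)\to0 .$$
Since $Z$ is Cohen–Macaulay of dimension 3,
$$H^1(U,\mathcal O_Z(-Z))\cong H^2_p(\mathcal O_Z)=0 .$$
So $\eta_p=0$, a contradiction. Thus $c_p\ne0$ for every singular point $p$, and Theorem A follows. ∎

## 4. Proof of Corollary B

**Lemma 4.1.** *An isolated 1-rational lci singularity of dimension 4 is a simple hypersurface singularity.*

*Proof.* Embed the germ minimally in $\mathbb C^{4+r}$, and let $\tilde\alpha$ be its minimal exponent. Being 1-rational is equivalent to $\tilde\alpha>r+1$ [CDM]. A minimally embedded singular germ satisfies $\tilde\alpha\le(4+r)/2$ [CDMO]. Hence $r=1$ and $\tilde\alpha>2$.

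Every non-simple isolated hypersurface singularity has arbitrarily small deformations with a point of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$ [AGV]. In five variables these have minimal exponent 2. The minimal exponent is lower semicontinuous [CDMO], so a non-simple germ has $\tilde\alpha\le2$. ∎

Let $X$ be as in Corollary B. By Tenie's theorem and Lemma 4.1, its deformation space is smooth, and it has arbitrarily small deformations $X'$ with only simple singularities.

Kodaira vanishing for log canonical varieties [Fu] gives $H^1(X,-K_X)=0$. So anticanonical sections extend, and $|-K_{X'}|$ is base point free. This is hypothesis (1) for $X'$.

Since $-K_{X'}$ is ample, the anticanonical morphism is finite. The members through a given singular point therefore have finite base locus. By Bertini's theorem, a general such member has isolated singularities. This is hypothesis (2).

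By Theorem A, $X'$ is smoothable. By openness of versality, the deformation space of $X$ contains smooth fibres. The singular fibres then lie over a proper closed analytic subset of this smooth space, and a general disc through the origin smooths $X$. ∎

## 5. Nodes that cannot be deformed

### 5.1. A rigidity criterion

**Lemma 5.1.** *Let $X$ be a projective variety with $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. Let $A,B$ be line bundles with $H^1(A)=H^1(B)=H^1(A\otimes B)=0$. Assume one of the following.*

* **(I)** *There are sections $x_1,\dots,x_k$ of $A$ and $y_1,\dots,y_k$ of $B$ with $\sum x_iy_i=0$ and $H^0(A\otimes B)=\sum x_iH^0(B)$.*
* **(II)** *We have $A=B$, and there are sections $x_1,\dots,x_m$ of $A$ with $\sum x_i^2=0$ such that the products $x_ix_j$ span $H^0(A^{\otimes2})$.*

*Suppose that, in local trivializations at a point $p$, these sections identify the germ $(X,p)$ with the germ at the origin of the corresponding quadric cone $C$. Then every deformation of $X$, over any analytic germ $(S,0)$, is trivial near $p$.*

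*Proof.* Let $\varphi:\mathcal X\to S$ be a deformation. By the exponential sequence, $A$ and $B$ extend to line bundles $\mathcal A$ and $\mathcal B$. By the vanishing of $H^1$, the direct images of $\mathcal A$, $\mathcal B$ and $\mathcal A\otimes\mathcal B$ are free near $0$ and commute with base change. Lift the given sections to $\tilde x_i$ and $\tilde y_i$.

In case (I), Nakayama's lemma gives $\varphi_*(\mathcal A\otimes\mathcal B)=\sum\tilde x_i\,\varphi_*\mathcal B$ at $0$. The section $\sum\tilde x_i\tilde y_i$ vanishes on $X$. So it equals $\sum\tilde x_ib_i$ for some $b_i\in\mathfrak m_S\,\varphi_*\mathcal B$. After replacing $\tilde y_i$ by $\tilde y_i-b_i$, we have $\sum\tilde x_i\tilde y_i=0$.

In case (II), the same argument gives a relation $\widetilde Q(\tilde x)=0$, where $\widetilde Q$ is a quadratic form over $\mathcal O_{S,0}$ reducing to the sum of squares. This form is nondegenerate. After a linear change of the $\tilde x_i$ congruent to the identity, we have $\sum\tilde x_i^2=0$.

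In both cases the lifted sections define an $S$-morphism $(\mathcal X,p)\to(C,0)\times(S,0)$ that is an isomorphism on the central fibre. By flatness it is an isomorphism. ∎

### 5.2. Varieties with one base point

For coprime integers $a,b\ge2$ and $m\ge3$, let
$$V(a,b;m)=\{u^b-v^a=x_1^{ab}+\dots+x_m^{ab}\}\subset\mathbb P(1^m,a,b),$$
where $\deg x_i=1$, $\deg u=a$ and $\deg v=b$.

The punctured affine cone is smooth, and $\mathbb C^*$ acts freely on it. So $V=V(a,b;m)$ is a smooth projective $m$-fold with an ample line bundle $\mathcal O(1)$. As for any such weighted hypersurface:

* $\omega_V=\mathcal O(ab-a-b-m)$;
* $H^0(\mathcal O(j))$ is the degree $j$ part of the coordinate ring;
* $H^i(\mathcal O(j))=0$ for $0<i<m$ and all $j$.

The sections $x_1,\dots,x_m$ form a basis of $H^0(\mathcal O(1))$. Their common zero scheme is the single reduced point $o$ given by the orbit $(u,v)=(t^a,t^b)$. They are therefore local coordinates at $o$. The bundle $\mathcal O(j)$ is base point free whenever $j$ lies in the semigroup generated by $a$ and $b$.

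### 5.3. Proof of Theorem C

**Odd dimension $n=2k-1\ge5$.** Let $V=V(2,3;k)$, so that $\omega_V=\mathcal O(1-k)$. Let $T=V\times\mathbb P^k$, with coordinates $y_0,\dots,y_k$ on the second factor. Define
$$X_n=\{x_1y_1+\dots+x_ky_k=0\}\subset T .$$

Over $V\smallsetminus o$ this is a $\mathbb P^{k-1}$-bundle. At a point $(o,y)$, the differential of the equation is $\sum y_i\,dx_i$, which vanishes only at
$$p=(o,[1:0:\dots:0]).$$
There the $x_i$ and the $y_i/y_0$ are local coordinates on $T$. So $p$ is the only singular point, and it is a node. By adjunction,
$$-K_{X_n}=\mathcal O(k-2,\,k).$$
This is ample for $k\ge3$ and base point free for $k\ge4$.

By the Künneth formula, each $\mathcal O_T(i,j)$ has cohomology only in degrees $0$, $k$ and $2k$. Since $k\ge3$, it follows that for all $i,j$,
$$H^0(\mathcal O_T(i,j))\to H^0(\mathcal O_{X_n}(i,j))\ \text{ is surjective},\qquad H^1(\mathcal O_{X_n}(i,j))=0. \tag{5.1}$$
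Also $\mathcal O_T(-1,-1)$ has no cohomology, so $H^q(\mathcal O_{X_n})=0$ for $q>0$.

Lemma 5.1(I) now applies with $A=\mathcal O(1,0)$ and $B=\mathcal O(0,1)$.

**Any dimension $n\ge7$.** The following construction works for $n\ge6$ and $b\in\{4,5\}$. Let
$$W_{n,b}=\{Q(x_1,\dots,x_{n+1})=0\}\subset V(3,b;n+1),$$
where $Q$ is a general quadratic form. By Bertini's theorem, $W=W_{n,b}$ is smooth away from $o$, and it has a node at $o$.

It is a weighted complete intersection, so $H^q(\mathcal O_W(j))=0$ for $0<q<n$, and all sections of $\mathcal O_W(j)$ are polynomials. Since $u$ and $v$ have degree at least 3, the products $x_ix_j$ span $H^0(\mathcal O_W(2))$. After diagonalizing $Q$, Lemma 5.1(II) applies with $A=\mathcal O(1)$.

By adjunction,
$$\omega_{W_{n,4}}=\mathcal O(6-n),\qquad\omega_{W_{n,5}}=\mathcal O(8-n). \tag{5.2}$$
Thus $W_{n,4}$ is Fano for $n\ge7$. For even $n\ge10$, the integer $n-6$ lies in the semigroup generated by 3 and 4, so its anticanonical system is base point free. Together with the varieties $X_n$, this proves Theorem C. ∎

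### 5.4. Proof of Theorem D

For $n=6$ and $n=8$, take $W_{6,4}$ and $W_{8,5}$. These are Calabi–Yau by (5.2), and we have shown that their deformations are locally trivial.

In the remaining cases, let $X=X_n$ for odd $n\ge5$, and $X=W_{n,4}$ for even $n\ge10$. By §5.2, $|-2K_X|$ is base point free. Choose a smooth member $\Gamma$ avoiding the node, and let $\psi:X'\to X$ be the double cover branched along $\Gamma$, with
$$\psi_*\mathcal O_{X'}=\mathcal O_X\oplus\omega_X .$$
Then $\omega_{X'}\cong\mathcal O_{X'}$, and $H^q(\mathcal O_{X'})=0$ for $0<q<n$ by Serre duality. The singular points of $X'$ are two nodes $p_1,p_2$.

Let $M$ be any of the bundles $A$, $B$, $A\otimes B$ used in §5.3. We have already seen that $H^1(M)=H^1(M\otimes\omega_X)=0$. Moreover $H^0(M\otimes\omega_X)=0$:

* for $X_n$, this follows from (5.1), since the degree on $\mathbb P^k$ is at most $1-k<0$;
* for $W_{n,4}$, the degree is at most $8-n<0$.

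Hence $H^0(X',\psi^*M)=H^0(X,M)$ and $H^1(X',\psi^*M)=0$. Since $\psi$ is étale at the nodes, Lemma 5.1 applies at both of them. So all deformations of $X'$ are locally trivial.

It remains to verify (RT) for odd $n$. Let $\iota$ be the covering involution, and regard $\Gamma$ as the ramification divisor in $X'$. Its complement is affine of dimension $n$, so $H^{n+1}(X'\smallsetminus\Gamma)=0$. The Gysin map
$$H^{n-1}(\Gamma)\to H^{n+1}(X')$$
is therefore surjective. Since $\iota$ fixes $\Gamma$ pointwise, it acts trivially on $H^{n+1}(X')$.

Put $X^\circ=X'\smallsetminus\{p_1,p_2\}$. Poincaré duality gives equivariant isomorphisms
$$H_{n-1}(X^\circ)\cong H^{n+1}_c(X^\circ)\cong H^{n+1}(X').$$
So $\iota$ acts trivially on $H_{n-1}(X^\circ)$. Choose the link class $a_{p_1}$, and put $a_{p_2}=\iota_*a_{p_1}$. Then
$$a_{p_1}-a_{p_2}=0$$
in $H_{n-1}(X^\circ)$, and hence in the homology of the blow-up. Both coefficients are nonzero, so (RT) holds. ∎

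## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.

[CDM] Q. Chen, B. Dirks, M. Mustață, The minimal exponent and $k$-rationality for local complete intersections, *J. Éc. polytech. Math.* 11 (2024).

[CDMO] Q. Chen, B. Dirks, M. Mustață, S. Olano, $V$-filtrations and minimal exponents for local complete intersections, *J. Reine Angew. Math.* 811 (2024).

[De] P. Deligne, Théorie de Hodge II, III, *Publ. Math. IHÉS* 40 (1971) and 44 (1974).

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[FL] R. Friedman, R. Laza, Deformations of singular Fano and Calabi–Yau varieties, arXiv:2203.04823.

[Fr] R. Friedman, Simultaneous resolution of threefold double points, *Math. Ann.* 274 (1986).

[Fu] O. Fujino, Fundamental theorems for the log minimal model program, *Publ. RIMS* 47 (2011).

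[HV] A. Höring, C. Voisin, Anticanonical divisors and curve classes on Fano manifolds, *Pure Appl. Math. Q.* 7 (2011).

[Na1] Y. Namikawa, On deformations of Calabi–Yau 3-folds with terminal singularities, *Topology* 33 (1994).

[Na2] Y. Namikawa, Smoothing Fano 3-folds, *J. Algebraic Geom.* 6 (1997).

[NS] Y. Namikawa, J. H. M. Steenbrink, Global smoothing of Calabi–Yau threefolds, *Invent. Math.* 122 (1995).

[RR] J.-P. Ramis, G. Ruget, Complexe dualisant et théorèmes de dualité en géométrie analytique complexe, *Publ. Math. IHÉS* 38 (1970).

[RT] S. Rollenske, R. P. Thomas, Smoothing nodal Calabi–Yau $n$-folds, *J. Topol.* 2 (2009), arXiv:0810.0141.

[Te] A. Tenie, Global smoothing of singular Fano and Calabi–Yau varieties, arXiv:2602.07615.

[Wu] B. J. Wuebben, A vanishing-cycle obstruction to smoothing Calabi–Yau threefolds, arXiv:2610.35911.
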